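\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\R{\mathbb{R}}
\newcommand\res{{\upharpoonright}}

\title{Covering Matrices from Wadge Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be a limit of Woodin cardinals. Levinson, Trang, and Wilson proved that Viale's covering property $CP(\kappa^+,cof(\kappa))$ implies that $\Theta$ of the derived model at $\kappa$ is less than $\kappa^+$, provided the derived model does not satisfy $LSA$. We give a short proof which has no division into cases and does not need the proviso. In particular, $PFA$ implies the bound whenever $\kappa$ has cofinality $\omega$. We build a covering matrix from Wadge ranks, one column at a time, and use mutual genericity to put a tail of each column in the ground model.
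\end{abstract}

\section{Introduction}

Woodin's derived model construction turns a limit of Woodin cardinals $\kappa$ into a model $D(V,\kappa)$ of $AD^+$. One measure of its size is its $\Theta$, the least nonzero ordinal onto which it cannot map its reals. This ordinal is at most $\kappa^+$, and equality can be viewed as a weak covering property of the derived model. Strong forcing axioms are expected to rule equality out.

\begin{conjecture}[{\cite{LT25}, \cite[Conjecture 1.1(1)]{LTW26}}]\label{conj}
Under $PFA$, every limit of Woodin cardinals $\kappa$ satisfies $\Theta^{D(V,\kappa)}<\kappa^+$.
\end{conjecture}

For $\kappa$ of cofinality $\omega$, Wilson obtained this bound with $\Theta_0$ in place of $\Theta$ (see \cite{Wil14} and \cite[Theorem 2.1]{LTW26}). Levinson and Trang \cite{LT25} obtained it in all cofinalities for the ``old'' derived model, and for $D(V,\kappa)$ under inner model theoretic hypotheses. The result closest to ours is Theorem 2.4 of Levinson, Trang, and Wilson \cite{LTW26}. It derives the bound from Viale's principle $CP(\kappa^+,cof(\kappa))$, assuming that $D(V,\kappa)$ does not satisfy the Largest Suslin Axiom $LSA$. The $LSA$ case is left open there.

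We give a simpler proof of that theorem which also removes the assumption on $LSA$ (Theorem \ref{main}). Conjecture \ref{conj} for $\kappa$ of cofinality $\omega$ follows. We do not address the results of \cite{LTW26} on when the derived model satisfies $AD_\R$.

The overall plan is Wilson's. If $\Theta^{D(V,\kappa)}=\kappa^+$, one forms a matrix by applying surjections from the derived model to the reals of the intermediate extensions, and countable choice makes the matrix coherent. The difficulty is to get the matrix into $V$. In \cite{LTW26} the case of $AD_\R$ is treated separately. In the remaining case, a Suslin-co-Suslin set at the last level of the Solovay sequence is symmetrized, using absoluteness for homogeneously Suslin sets to bound the reductions between its copies. That step needs $LSA$ to fail.

Our observation is that no symmetric set is needed if the surjections are taken to be Wadge ranks. Each column of the matrix is then canonical up to an initial segment. Two mutually generic copies of the column therefore share a tail, and that tail lies in $V$. This last inference is the familiar argument that eventual equality is a pinned equivalence relation (see \cite{KR02, Cha17}). The verification of coherence and the final diagonalization follow \cite{LTW26}.

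Section \ref{sec:DM} recalls the standard facts we use. The proof is in Section \ref{sec:CM}.

\section{Derived Models}\label{sec:DM}

Fix a limit of Woodin cardinals $\kappa$ and a $V$-generic $G\subseteq Col(\omega,<\kappa)$. Reals are elements of $\omega^\omega$, and $\kappa^+$ is computed in $V$. Put
\[
\R^*=\bigcup_{\alpha<\kappa}\R^{V[G\res\alpha]},\qquad V(\R^*)=HOD^{V[G]}_{V\cup\R^*\cup\{\R^*\}}.
\]
The (``new'') derived model is $D=D(V,\kappa)=L(\mathcal A,\R^*)$, where $\mathcal A$ consists of the sets $A\subseteq\R^*$ in $V(\R^*)$ such that $L(A,\R^*)\models AD^+$. Thus $D\subseteq V(\R^*)$. By Woodin's derived model theorem, $\R^D=\R^*$ and $D\models AD^+$ (see \cite{Zhu10} and \cite[Section 2.1]{LT25}). Of $AD^+$ we need only $AD+DC_\R$, which gives countable choice for sets of reals and the following classical fact.

\begin{fact}[Wadge, Martin--Monk, Solovay; see \cite{Sol78, Lar23}]\label{wadge}
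Assume $ZF+AD+DC_\R$. The relation ``$B$ is a continuous preimage of $A$ or of $\R\setminus A$'' is a prewellordering of $P(\R)$ of length $\Theta$.
\end{fact}

We write $w(A)$ for the rank of $A$ in this prewellordering, computed in $D$. A set and its complement have the same rank.

For $\alpha<\kappa$, let $F_\alpha$ be the set of continuous functions $\R^*\to\R^*$ of the form $x\mapsto\bigcup_n\varphi(x\res n)$, where $\varphi:\omega^{<\omega}\to\omega^{<\omega}$ is a monotone map in $V[G\res\alpha]$. The sets $F_\alpha$ increase with $\alpha$ and are closed under composition. Below, ``countable in $D$'' includes being an element of $D$.

\begin{fact}\label{countable}
Each $F_\alpha$ is countable in $D$. Every family of continuous functions $\R^*\to\R^*$ which is countable in $D$ is contained in some $F_\alpha$. Moreover, $\omega_1^D=\kappa$.
\end{fact}
\begin{proof}
As $\kappa$ is a strong limit, the monotone maps in $V[G\res\alpha]$ become countable at a later stage below $\kappa$, so a real in $\R^*$ enumerates them. Conversely, a countable family of continuous functions in $D$ is coded by one real, which belongs to some $V[G\res\alpha]$. Finally, each ordinal below $\kappa$ is collapsed at some stage below $\kappa$, while $\kappa$ is a cardinal at every such stage.
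\end{proof}

Call a statement about $V[G]$ \emph{invariant} if it refers to $G$ only through the sequence of models $\langle V[G\res\alpha]:\alpha\le\kappa\rangle$. Note that $\R^*$, $D$, $w$, and the $F_\alpha$ are all defined from this sequence.

\begin{fact}[Homogeneity]\label{hom}
Let $\gamma<\kappa$. An invariant statement with parameters in $V[G\res\gamma]$ is true if and only if the empty condition of $Col(\omega,[\gamma,\kappa))$ forces it over $V[G\res\gamma]$.
\end{fact}
\begin{proof}
Any condition of this forcing can be put into the generic by altering finitely many values, and doing so changes none of the models $V[G\res\alpha]$.
\end{proof}

\begin{fact}[Solovay's product lemma \cite{Sol70}]\label{product}
If $g$ and $h$ are mutually generic over $V$, then every subset of $V$ which belongs to $V[g]\cap V[h]$ belongs to $V$.
\end{fact}

\section{Covering Matrices}\label{sec:CM}

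The next two definitions are due to Viale \cite{Via08}. We use the formulation of \cite{LTW26}.

\begin{definition}\label{matrix}
For regular cardinals $\lambda<\mu$, a $\lambda$-covering matrix for $\mu$ is an array $K=\langle K(i,\beta):i<\lambda,\ \beta<\mu\rangle$ with these properties.
\begin{enumerate}
\item The union of the column $\langle K(i,\beta):i<\lambda\rangle$ is $\beta$.
\item Each column is $\subseteq$-increasing, and for all large enough $\beta$ it is not eventually constant.
\item If $\beta<\tau<\mu$ and $i<\lambda$, then $K(i,\beta)\subseteq K(j,\tau)$ for some $j<\lambda$.
\item For each $X\in[\mu]^{\le\lambda}$ there is $\tau<\mu$ such that every set $K(i,\beta)\cap X$ is contained in $K(j,\tau)$ for some $j<\lambda$.
\end{enumerate}
\end{definition}

\begin{definition}
$CP(\mu,\lambda)$ asserts that for each $\lambda$-covering matrix $K$ for $\mu$, some unbounded $Z\subseteq\mu$ has the property that every $X\in[Z]^\lambda$ is contained in an entry of $K$.
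\end{definition}

\begin{theorem}\label{main}
Let $\kappa$ be a limit of Woodin cardinals and let $\lambda=cof(\kappa)$. If $CP(\kappa^+,\lambda)$ holds, then $\Theta^{D(V,\kappa)}<\kappa^+$.
\end{theorem}

\begin{proof}
For a set of reals $A\in D$, define a sequence $S_A=\langle S_A(\alpha):\alpha<\kappa\rangle$ by
\[
S_A(\alpha)=\{w(f^{-1}[A]):f\in F_\alpha\}\cap w(A).
\]
This sequence is $\subseteq$-increasing, and each of its terms is countable in $D$ by Fact \ref{countable}.

\begin{claim}\label{canonical}
Let $A,B\in D$ be sets of reals.
\begin{enumerate}[(a)]
\item If $X\subseteq w(A)$ is countable in $D$, then $X\subseteq S_A(\alpha)$ for some $\alpha<\kappa$.
\item If $w(A)=w(B)$, then $S_A(\alpha)=S_B(\alpha)$ for all large enough $\alpha<\kappa$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) Every $\xi<w(A)$ equals $w(f^{-1}[A])$ for some continuous $f\in D$. By countable choice in $D$, pick such an $f$ for each $\xi\in X$. By Fact \ref{countable}, they all lie in one $F_\alpha$.

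(b) Take a continuous $e\in D$ such that $B$ is $e^{-1}[A]$ or its complement, and let $\alpha$ be large enough that $e\in F_\alpha$. For $f\in F_\alpha$ we have $e\circ f\in F_\alpha$ and $w(f^{-1}[B])=w((e\circ f)^{-1}[A])$. So $S_B(\alpha)\subseteq S_A(\alpha)$. The other inclusion is symmetric.
\end{proof}

\begin{claim}\label{tail}
For each set of reals $A\in D$ there is $\alpha_0<\kappa$ with $S_A\res[\alpha_0,\kappa)\in V$.
\end{claim}
\begin{proof}
Let $\beta=w(A)$. Since $A\in V(\R^*)$, it is definable in $V[G]$ from $\R^*$ and finitely many members of $V\cup\R^*$. Choose an uncountable $V$-cardinal $\gamma<\kappa$ such that these members lie in $V[G\res\gamma]$. Then ``$\xi\in S_A(\alpha)$'' is an invariant statement with parameters in $V[G\res\gamma]$, so $S_A\in V[G\res\gamma]$ by Fact \ref{hom}. Hence:
\begin{equation}\tag{$*$}
\text{some set of reals $B\in D$ has $w(B)=\beta$ and $S_B\in V[G\res\gamma]$.}
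\end{equation}
Statement $(*)$ is invariant and its parameters are in $V$. By Fact \ref{hom} again, it holds with any $V$-generic filter in place of $G$.

We obtain another generic by exchanging two factors. Write $G=g\times c\times G^+$, where $g=G\res\gamma$, $c\subseteq Col(\omega,\gamma)$ is the coordinate $\gamma$ of $G$, and $G^+$ is the part above $\gamma$. Fix in $V$ an isomorphism between the Boolean completions of $Col(\omega,\gamma)$ and $Col(\omega,<\gamma)\times Col(\omega,\gamma)$.\footnote{Every separative forcing of size $\gamma$ which makes $\gamma$ countable has the same completion as $Col(\omega,\gamma)$; see \cite[Lemma 26.7]{Jec03}.} Under it, $c$ corresponds to some $h\times k$. The filters $g,h,k,G^+$ are mutually generic. Let $c'\subseteq Col(\omega,\gamma)$ correspond to $g\times k$, and put $H=h\times c'\times G^+$. Then $H$ is $V$-generic for $Col(\omega,<\kappa)$, $H\res\gamma=h$, and
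\[
V[H\res\alpha]=V[G\res\alpha]\quad\text{whenever }\gamma<\alpha\le\kappa.
\]
So $H$ and $G$ give the same $\R^*$, $D$, and $w$, and the same $F_\alpha$ for $\alpha>\gamma$.

Applying $(*)$ to $H$, we get $B\in D$ with $w(B)=\beta$ and $S_B\res(\gamma,\kappa)\in V[h]$. By Claim \ref{canonical}(b), $S_A$ and $S_B$ agree on some interval $[\alpha_0,\kappa)$ with $\alpha_0>\gamma$. This common tail, viewed as a subset of $\kappa\times\beta$, lies in $V[g]\cap V[h]$. By Fact \ref{product} it lies in $V$.
\end{proof}

Now assume for a contradiction that $\Theta^D\ge\kappa^+$, so that every $\beta<\kappa^+$ is a Wadge rank in $D$. Fix in $V$ an increasing sequence $\langle\kappa_i:i<\lambda\rangle$ cofinal in $\kappa$. Call a sequence a \emph{$\beta$-column} if it results from $\langle S_A(\kappa_i):i<\lambda\rangle$, for some $A$ with $w(A)=\beta$, by replacing the terms in a proper initial segment with $\emptyset$. By Claim \ref{tail}, $V$ contains a $\beta$-column for each $\beta<\kappa^+$. By Fact \ref{hom}, the relation ``$s$ is a $\beta$-column,'' for $s\in V$, is definable in $V$. So the axiom of choice in $V$ gives
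\[
K=\langle K(i,\beta):i<\lambda,\ \beta<\kappa^+\rangle\in V
\]
such that $\langle K(i,\beta):i<\lambda\rangle$ is a $\beta$-column for every $\beta$.

Each $K(i,\beta)\subseteq\beta$ is countable in $D$, so its order type is less than $\kappa$. Claim \ref{canonical}(a), applied to the set $K(i,\beta)\cap\tau$, shows:
\begin{equation}\tag{$\dagger$}
\text{for all $i<\lambda$ and $\beta,\tau<\kappa^+$ there is $j<\lambda$ with $K(i,\beta)\cap\tau\subseteq K(j,\tau)$.}
\end{equation}

\begin{claim}
$K$ is a $\lambda$-covering matrix for $\kappa^+$.
\end{claim}
\begin{proof}
Condition 1 of Definition \ref{matrix} is Claim \ref{canonical}(a) for singletons. The columns are increasing. If $\beta\ge\kappa$, then no $K(i,\beta)$ equals $\beta$, so condition 2 follows from condition 1. Conditions 3 and 4 follow from $(\dagger)$, taking for condition 4 any $\tau<\kappa^+$ with $X\subseteq\tau$.
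\end{proof}

Work in $V$. Let $Z\subseteq\kappa^+$ be the unbounded set given by $CP(\kappa^+,\lambda)$ for $K$, and choose $\tau<\kappa^+$ with $|Z\cap\tau|=\kappa$. No $K(j,\tau)$ contains $Z\cap\tau$, since each has order type less than $\kappa$. So there is $X\in[Z\cap\tau]^\lambda$ which has, for every $j<\lambda$, a point outside $K(j,\tau)$. By the choice of $Z$, $X$ is contained in some $K(i,\beta)$. Then $(\dagger)$ gives $j<\lambda$ with $X\subseteq K(j,\tau)$, a contradiction.
\end{proof}

Both corollaries drawn in Section 2 of \cite{LTW26} now hold with no hypothesis on the theory of the derived model.

\begin{corollary}
If $\kappa$ is a limit of Woodin cardinals and there is a strongly compact cardinal $\delta$ with $cof(\kappa)<\delta\le\kappa$, then $\Theta^{D(V,\kappa)}<\kappa^+$.
\end{corollary}
\begin{proof}
Viale \cite{Via08} showed that $CP(\mu,\lambda)$ holds for all regular $\lambda,\mu$ with $\lambda<\delta\le\mu$. So Theorem \ref{main} applies.
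\end{proof}

\begin{corollary}
$PFA$ implies that $\Theta^{D(V,\kappa)}<\kappa^+$ for every limit of Woodin cardinals $\kappa$ with $cof(\kappa)=\omega$.
\end{corollary}
\begin{proof}
Viale \cite{Via08} showed that the $P$-ideal dichotomy, a consequence of $PFA$, gives $CP(\mu,\omega)$ for all regular $\mu>2^{\aleph_0}$. So Theorem \ref{main} applies.
\end{proof}

We do not settle Conjecture \ref{conj} for $\kappa$ of uncountable cofinality. For singular $\kappa$, it would suffice to derive $CP(\kappa^+,cof(\kappa))$ from $PFA$, a question raised in \cite{LTW26}. For regular $\kappa$ a different method is needed, because $CP(\kappa^+,\kappa)$ is false \cite{Via08}.

\end{document}
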